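\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb, amsthm, amsmath, amsfonts}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\FI}{{\mathrm{FI}}}
\newcommand{\kk}{{\Bbbk}}
\newcommand{\sst}{{\sqcup\{\star\}}}

\title{A direct proof of the long exact sequence for FI-homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Gan's long exact sequence relating the homology of an FI-module to the homology of its shift. The proof works from the definitions and comes down to sorting words according to whether they contain a given letter. It uses neither the Koszul complex nor the derivative functor, on which the earlier proofs depend. We also deduce the two vanishing statements for which Gan's applications required the Koszul complex.
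\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the effect of the shift functor on the homology of FI-modules. The definitions below come from \cite{CE}, \cite{CEF}, and \cite{CEFN}, and the notation is that of \cite{Ga}.

Fix a commutative ring $\kk$. An \emph{$\FI$-module} $V$ is a functor from the category $\FI$ of finite sets and injections to the category of $\kk$-modules. Its value on a set $X$ is written $V_X$, and its value on an injection $f$ is written $f_*$. No finiteness conditions are imposed on $\kk$ or $V$.

Define a submodule $JV$ of $V$ by taking $(JV)_X$ to be the sum of the images $f_*(V_Y)$ over all non-surjective injections $f:Y\to X$. The functor
\[
FV:=V/JV
\]
is right exact, and its left derived functors $H_a$, $a\geqslant 0$, are the \emph{FI-homology} functors.

The \emph{shift} of $V$ is the $\FI$-module $SV$ with $(SV)_X=V_{X\sst}$, on which an injection $f$ acts through $f\sqcup\mathrm{id}_{\{\star\}}$; here $\star$ is a new element. The functor $S$ is exact. The inclusions $X\hookrightarrow X\sst$ give a natural homomorphism $\iota:V\to SV$.

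We shall prove the following theorem of Gan \cite[Theorem 1]{Ga}.

\begin{theorem}\label{main}
Every $\FI$-module $V$ gives rise to an exact sequence of $\FI$-modules, natural in $V$:
\begin{multline*}
\cdots\longrightarrow SH_{a+1}(V)\longrightarrow H_a(V)\stackrel{\iota_*}{\longrightarrow}H_a(SV)\longrightarrow SH_a(V)\longrightarrow\cdots\\
\cdots\longrightarrow H_0(V)\stackrel{\iota_*}{\longrightarrow}H_0(SV)\longrightarrow SH_0(V)\longrightarrow 0.
\end{multline*}
\end{theorem}

We know of two earlier proofs. Gan's proof starts from the theorem that a Koszul complex computes FI-homology, due to Church and Ellenberg \cite{CE} and to Gan and Li \cite{GL}, and identifies the shift of that complex with a mapping cone.

The second proof is the shorter one, and the closer to ours. It is due to Church, Miller, Nagpal, and Reinhold \cite[proof of Theorem 2.5]{CMNR}, and it goes through the \emph{derivative} $DV:=\operatorname{coker}(\iota)$. They take a projective resolution $P_\bullet$ and pass to the FI-homology of $0\to P_\bullet\to SP_\bullet\to DP_\bullet\to 0$. For this they quote from \cite{CE} that the sequence splits in each degree and that $D$ preserves projectives. To identify the third term they quote Church's natural isomorphism $FD\cong SF$ from \cite{Ch}. Church leaves its verification on morphisms to the reader; a full proof was written out by Gan and Ta \cite[Section 3]{GT}.

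Our proof, in Section \ref{les section}, keeps from \cite{CMNR} the idea of making a short exact sequence of complexes out of a resolution. The simplification is to drop the derivative, and with it Church's isomorphism. We use the quotient map $FSV\to SFV$, whose naturality is automatic. Exactness then has to be checked only for one representable module and one finite set at a time, where it can be read off from a basis. No result about $\FI$-modules is quoted. Beyond the definitions, we need only Yoneda's lemma, the computation of derived functors by projective resolutions, and the homology sequence of a short exact sequence of complexes.

Section \ref{applications section}, which is not needed for the proof, recovers some known results as consequences. In particular, it shows that the Koszul complex can also be removed from the applications in \cite{Ga}.

\section{The long exact sequence}\label{les section}

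\subsection{Words and free modules}
By a \emph{word} in a finite set $X$ we mean a sequence of distinct elements of $X$, called its letters. A word of length $m\geqslant 0$ is thus an injection from $\mathbf{m}:=\{1,\ldots,m\}$ to $X$. Let $M(m)$ be the $\FI$-module such that $M(m)_X$ has the words of length $m$ in $X$ as a $\kk$-basis, with injections acting by renaming letters. Call an $\FI$-module \emph{free} if it is isomorphic to a direct sum of modules of the form $M(m)$. Yoneda's lemma gives $\operatorname{Hom}(M(m),V)\cong V_{\mathbf{m}}$. Hence free modules are projective, and every $\FI$-module has a free resolution.

\subsection{Proof of Theorem \ref{main}}
If an injection $f$ is not surjective, then neither is $f\sqcup\mathrm{id}_{\{\star\}}$. Therefore $JSV\subset SJV$ inside $SV$, and we have a natural quotient map
\[
\pi:\; FSV=SV/JSV\longrightarrow SV/SJV=SFV.
\]

\begin{lemma}\label{free lemma}
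If $P$ is a free $\FI$-module, then $SP$ is free, and the sequence
\[
0\longrightarrow FP\xrightarrow{\;F\iota\;}FSP\xrightarrow{\;\pi\;}SFP\longrightarrow 0
\]
is exact.
\end{lemma}

\begin{proof}
As $F$ and $S$ commute with direct sums, we may take $P=M(m)$. All words below have length $m$.

The words in $X\sst$ form a basis of $(SP)_X$, and an injection $X\to X'$ renames the letters from $X$ while leaving $\star$ in place. The words without $\star$ span a copy of $M(m)$. For each $i\in\mathbf{m}$, the words with $\star$ in position $i$ span a copy of $M(m-1)$, as one sees by erasing $\star$. The module $SP$ is the direct sum of these copies, so it is free.

A basis word of $P_X$ or of $(SP)_X$ lies in the image of $f_*$ for some non-surjective $f:Y\to X$ exactly when it omits a letter of $X$. Such words therefore span $(JP)_X$ and $(JSP)_X$, and the quotients have the following bases:
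\begin{center}
\begin{tabular}{r@{\quad}l}
$(FSP)_X$: & the words in $X\sst$ that contain every letter of $X$;\\
$(FP)_X$: & those among them that do not contain $\star$;\\
$(SFP)_X=(FP)_{X\sst}$: & those among them that contain $\star$.
\end{tabular}
\end{center}
The map $F\iota$ is the inclusion of the words without $\star$. The map $\pi$ kills these words and sends each of the others to itself. So the sequence is exact.
\end{proof}

Now choose a free resolution $P_\bullet\to V$. By Lemma \ref{free lemma} and the exactness of $S$, the complex $SP_\bullet$ is a free resolution of $SV$, and $\iota:P_\bullet\to SP_\bullet$ lifts $\iota:V\to SV$. Since $\iota$ and $\pi$ are natural, the lemma also gives a short exact sequence of complexes
\begin{equation}\label{ses}
0\longrightarrow FP_\bullet\xrightarrow{\;F\iota\;}FSP_\bullet\xrightarrow{\;\pi\;}SFP_\bullet\longrightarrow 0.
\end{equation}
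In degree $a$, the first two complexes have homology $H_a(V)$ and $H_a(SV)$, and the map between these is $\iota_*$. The third has homology $SH_a(V)$, because $S$ is exact. The homology sequence of \eqref{ses} (see \cite[Section 1.3]{We}) is therefore the one asserted. It is natural in $V$, since a homomorphism of $\FI$-modules lifts to their free resolutions and so induces a morphism of the sequences \eqref{ses}. This proves Theorem \ref{main}. \qed

\medskip

The decomposition of $SM(m)$ in the proof of Lemma \ref{free lemma} is standard; see \cite[Proposition 2.12]{CEFN}. The sequence $FV\to FSV\to SFV\to 0$ appears in \cite[Section 3]{GT} as a step towards Church's isomorphism.

\section{Applications}\label{applications section}

\subsection{Vanishing of homology}
Apart from the proof of Theorem \ref{main}, the Koszul complex is invoked in \cite{Ga} only for Lemmas 5 and 7 of that paper. The first says that $H_a(V)$ vanishes on sets of size less than $r+a$ if $V$ vanishes on sets of size less than $r$. The second, due to Li \cite{Li} and Ramos \cite{Ra}, says that $H_a(V)$ vanishes on sets of size greater than $r+a$ if $V$ vanishes on sets of size greater than $r$. Both are cases of the next statement, which we derive from Theorem \ref{main}. A similar induction for the second lemma, using the derivative, is in \cite[Section 3]{GT}.

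\begin{corollary}
Let $V$ be an $\FI$-module and let $a,n\geqslant 0$. Suppose that either $n<a$, or $n\geqslant a$ and $V_{\mathbf{n-a}}=0$. Then $H_a(V)_{\mathbf{n}}=0$.
\end{corollary}

\begin{proof}
The case $a=0$ holds because $H_0(V)$ is a quotient of $V$. For $a\geqslant 1$ we induct on $n$, treating all $V$ and $a$ at once. The functor $V\mapsto (FV)_\emptyset=V_\emptyset$ is exact, so $H_a(V)_\emptyset=0$. For $n\geqslant 1$, Theorem \ref{main} provides an exact sequence
\[
H_a(SV)_{\mathbf{n-1}}\longrightarrow H_a(V)_{\mathbf{n}}\longrightarrow H_{a-1}(V)_{\mathbf{n-1}}.
\]
The triple $(V,a-1,n-1)$ satisfies the hypothesis. So does $(SV,a,n-1)$, since either $n-1<a$ or $(SV)_{\mathbf{n-1-a}}\cong V_{\mathbf{n-a}}=0$. The outer terms thus vanish, and so does the middle one.
\end{proof}

\subsection{The derivative functor}
Church's isomorphism \cite{Ch}, which is an input to the proof in \cite{CMNR}, is here a consequence.

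\begin{corollary}
The functors $FD$ and $SF$ are naturally isomorphic.
\end{corollary}

\begin{proof}
Both $FDV$ and $SFV$ are the cokernel of $F\iota:FV\to FSV$, the former by the right exactness of $F$ and the latter by Theorem \ref{main}.
\end{proof}

\subsection{Complexes}
The sequence is stated in \cite{CMNR} for a bounded below complex $V_\bullet$ of $\FI$-modules, and our argument covers this case as well. Choose a quasi-isomorphism $P_\bullet\to V_\bullet$, where $P_\bullet$ is a bounded below complex of free modules. The hyperhomology $\mathbb{H}_a(V_\bullet)$ is the homology of $FP_\bullet$ in degree $a$. By Lemma \ref{free lemma} and the exactness of $S$, the map $SP_\bullet\to SV_\bullet$ is a quasi-isomorphism of the same kind. Hence \eqref{ses} yields the exact sequence
\[
\cdots\longrightarrow\mathbb{H}_a(V_\bullet)\stackrel{\iota_*}{\longrightarrow}\mathbb{H}_a(SV_\bullet)\longrightarrow S\mathbb{H}_a(V_\bullet)\longrightarrow\mathbb{H}_{a-1}(V_\bullet)\longrightarrow\cdots.
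\]

\end{document}
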